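\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{Universality of the ESD for a fixed matrix plus arbitrarily small random noise: a Krylov space approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be a fixed $n$ by $n$ matrix, let $\Phi_n$ have iid entries with mean 0 and variance $1/n$, and let $0<f(n)\le 1$. We show that the empirical spectral distribution (ESD) of $M_n+f(n)\Phi_n$ is asymptotic to an explicit deterministic measure, which does not involve the law of the entries, as soon as one of $\|M_n\|$ and $1/f(n)$ is at most $e^{o(n)}$. Nothing else is assumed, and $e^{o(n)}$ cannot be replaced by $e^{cn}$ for any $c>0$. Under the usual Hilbert--Schmidt bound on $M_n$, the convergence is almost sure however small the noise is, which confirms a prediction of Wood. As an application we find the limiting ESD for every bounded sequence of matrices in Jordan form and every vanishing noise level. The main new tool is a least singular value bound at typical points of the plane, derived from the fact that certain Krylov spaces do not change when one row of a matrix is resampled.
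\end{abstract}

\section{Introduction}

If $A$ is an $n$ by $n$ complex matrix with eigenvalues $\lambda_1,\dots,\lambda_n$, repeated according to multiplicity, its \emph{empirical spectral distribution} (ESD) is
$$\mu_A:=\frac1n\sum_{j=1}^n\delta_{\lambda_j}.$$
For two sequences of possibly random probability measures on $\CC$, we write $\mu_n-\nu_n\to0$ \emph{in probability} (or \emph{almost surely}) if $\int g\,d\mu_n-\int g\,d\nu_n\to 0$ in that sense for each smooth $g$ of compact support.

Throughout, $x$ is a complex random variable with mean 0 and variance 1, the $n$ by $n$ matrix $\Phi_n$ has iid entries distributed as $x/\sqrt n$, and
$$A_n=M_n+f(n)\Phi_n,$$
where $M_n$ is deterministic and $0<f(n)\le1$. When $f(n)=1$ and
\begin{equation}\label{e:HS}
\sup_n\frac1n\|M_n\|_2^2<\infty,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm, Tao and Vu \cite{TVK} proved that the asymptotic behavior of $\mu_{A_n}$ does not depend on the law of $x$. The case $M_n=0$ is the Circular Law.

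For non-normal $M_n$, noise with $f(n)\to0$ can still determine the spectrum. The standard example is the Jordan block $T_n$, which has ones on the superdiagonal and zeros elsewhere. All its eigenvalues vanish, but Gaussian noise of size $n^{-\gamma}$ spreads them around the unit circle \cite{DH,GWZ}; see also \cite{Sniady}. Wood \cite{Wood} asked whether such effects depend on the law of the noise. He proved that they do not, in probability, under three hypotheses: the bound \eqref{e:HS}; noise of size $f(n)=n^{-\gamma}$ with $\gamma>1.5$; and a stability condition. The last requires, for almost every $z$, a set of $n-o(n/\log n)$ rows of $M_n-z$, each at distance much larger than $n^{3/4-\gamma/2}\log n$ from the span of the others in the set. He predicted in \cite[Section 2]{Wood} that no condition on the size of the noise is needed.

Later work has mostly treated structured matrices. Feldheim, Paquette, and Zeitouni \cite{FPZ} handled Jordan matrices with Gaussian noise. Toeplitz matrices are studied in \cite{BPZ19,BPZ20,SV,OW}, and the survey \cite{Basak} includes results for exponentially small perturbations of them. For general $M_n$, the closest result known to us is that of Vogel and Zeitouni \cite{VZ}, which extends a Gaussian theorem from \cite{BPZ19}. It gives a deterministic equivalent for $\frac1n\log|\det(A_n-z)|$ for a broad class of noise, provided that $\|M_n\|$ and $1/f(n)$ are polynomially bounded and that only $o(n/\log n)$ singular values of $M_n-z$ lie below a cutoff above the noise level.

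We remove the stability condition, the restriction on the noise level, and the condition on the number of small singular values. The ESD will be compared with the following measure.

\begin{definition}[Deterministic equivalent]\label{d:nu}
Set $\nu_n=\frac1{2\pi}\Delta U_n$, where
$$U_n(z)=\frac1{2n}\log\int_0^\infty\det\big((M_n-z)(M_n-z)^*+tf(n)^2\big)\,ne^{-nt}\,dt .$$
\end{definition}

We check in Section~\ref{S:logdet} that $\nu_n$ is a probability measure. It depends only on $M_n$ and $f(n)$.

\begin{theorem}[Universality of arbitrarily small noise]\label{t:main}
Let $M_n$ be any sequence of complex $n$ by $n$ matrices, let $0<f(n)\le1$, and assume that
\begin{equation}\label{e:cond}
\min\Big\{\log^+\|M_n\|,\ \log\frac1{f(n)}\Big\}=o(n).
\end{equation}
Then $\mu_{A_n}-\nu_n\to0$ in probability. If $\log^+\|M_n\|=o(n/\log^2n)$, in particular if \eqref{e:HS} holds, then the convergence is almost sure.

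Consequently, if $\Psi_n$ has iid entries $y/\sqrt n$, where $y$ has mean $0$ and variance $1$, and $B_n=M_n+f(n)\Psi_n$, then $\mu_{A_n}-\mu_{B_n}\to0$ in the same sense.
\end{theorem}

Thus Wood's prediction holds for every $M_n$ satisfying \eqref{e:HS}. For $f(n)=n^{-\gamma}$ with $\gamma\ge0$, including the setting $\gamma=0$ of \cite{TVK}, universality in probability needs no hypothesis on $M_n$ at all. (Mass may then escape to infinity, which our notion of convergence allows.)

Condition \eqref{e:cond} is sharp. Together with Theorem~\ref{t:sharp} below, Theorem~\ref{t:main} gives two exact statements.
\begin{itemize}
\item Given $f(n)$, universality in probability holds for all $M_n$ if and only if $\log(1/f(n))=o(n)$.
\item Given $L_n\ge1$, it holds for all $f(n)$ and all $M_n$ with $\|M_n\|\le L_n$ if and only if $\log L_n=o(n)$.
\end{itemize}
We do not claim that the range for almost sure convergence is optimal.

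For vanishing noise, $\nu_n$ can be replaced by the usual regularization of the Brown measure of $M_n$ (see \cite{HS}), taken at exactly the scale of the noise. Put
$$\widetilde U_n(z)=\frac1{2n}\log\det\big((M_n-z)(M_n-z)^*+f(n)^2\big).$$

\begin{corollary}\label{c:reg}
If \eqref{e:HS} holds and $f(n)\to0$, then $\mu_{A_n}-\frac1{2\pi}\Delta\widetilde U_n\to0$ almost surely.
\end{corollary}

After dividing by $f(n)$, the problem is to estimate $\det(Z+\Phi_n)$ for $Z=(M_n-z)/f(n)$, a matrix whose norm may be arbitrarily large. The lack of such an estimate for non-Gaussian noise is pointed out in \cite{FPZ}. We compare the determinant with its second moment. This was used for upper bounds by Tao and Vu \cite{TV15}, and Han and Song \cite{HanSong} recently developed a two-sided comparison for variance profiles with diagonal shifts, under a continuity condition on $x$ that excludes atoms. Known techniques reduce our comparison to the $O(\log n)$ smallest singular values of $Z+\Phi_n$. When $\|Z\|$ is polynomially bounded, these are controlled by \cite{TV08}, and Jain \cite{Jain} allows $\|Z\|\le\exp(n^c)$ for a small $c>0$. But no bound holds uniformly in $Z$. If $Z=\diag(L,\dots,L,0)$ with $L$ huge, then $Z+\Phi_n$ is nearly singular whenever the last diagonal entry of $\Phi_n$ vanishes (an example of Rudelson; see \cite{JSS}).

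We get around this by using the freedom to discard a small set of $z$. Let $G=(A_n-z)^{-1}$. The familiar fact that the direction of $Ge_j$ does not depend on row $j$ extends to the whole Krylov space $\Span\{Ge_j,\dots,G^de_j\}$. In linear control theory this is the invariance of such spaces under state feedback. At a typical $z$, a very large value of $\|Ge_j\|$ forces row $j$ to nearly satisfy $d$ independent linear equations instead of one. This has probability exponentially small in $d$, whatever the size of the noise.

Section~\ref{S:app} presents the applications and the counterexample. Section~\ref{S:logdet} carries out the reduction to the smallest singular values. Theorem~\ref{t:main} is deduced in Section~\ref{S:main} from three propositions, which are proved in Section~\ref{S:krylov}. The remaining proofs are in Section~\ref{S:apppf}.

We write $\|\cdot\|$ for the Euclidean and operator norms, $e_j$ for the standard basis vectors, and $\tau_1(A)\le\tau_2(A)\le\cdots$ for the singular values in \emph{increasing} order. Scalars stand for multiples of the identity, $f=f(n)$, and $dz$ is area measure. The positive constants $c,C$ depend only on the law of $x$, unless a subscript indicates more, and may change from line to line. We often use that, by Markov's inequality,
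\begin{equation}\label{e:norm}
\PP(\|\Phi_n\|>n^2)\le n^{-3}.
\end{equation}

\section{Application to Jordan matrices}\label{S:app}

Let $\sigma_{\lambda,r}$ be the uniform probability measure on the circle $|z-\lambda|=r$, with $\sigma_{\lambda,0}=\delta_\lambda$.

\begin{theorem}[Blocks of any size]\label{t:jordan}
Let $M_n$ be block diagonal with blocks $\lambda_i+T_{k_i}$, where the number of blocks, their sizes $k_i$, and the $\lambda_i$ may depend on $n$, and the $\lambda_i$ are uniformly bounded. If $f(n)\to0$, then almost surely
$$\mu_{A_n}-\sum_i\frac{k_i}n\,\sigma_{\lambda_i,\,f(n)^{1/k_i}}\to0 .$$
\end{theorem}

For Gaussian noise with $f(n)=n^{-\gamma}$, this was proved in probability in \cite{FPZ}, assuming $o(n)$ blocks and a further condition when $\gamma\le1/2$.

The matrix $T_{b,n}$ of \cite{Wood}, a variant of one from \cite{GWZ}, consists of as many blocks $T_{b+1}$ as fit, followed by at most one shorter block. If $f(n)\to0$, $b=o(n)$, and $f(n)^{1/(b+1)}\to r$, the limiting ESD is $\sigma_{0,r}$. For $f(n)=n^{-\gamma}$ and $b\sim a\log n$, the case not covered in \cite{Wood}, we get $r=e^{-\gamma/a}$. For any $b\le n-1$ the full blocks carry at least half of the mass, and the short block matters only if its size is of order $n$. Hence, for $f(n)\to 0$ and any law of $x$, the limit is $\sigma_{0,1}$ if and only if $\log(1/f(n))=o(b)$. This answers the two questions about the scale of the noise posed in \cite[Section 2]{Wood}.

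Changing two entries of $T_n$ shows why \eqref{e:cond} is needed.

\begin{theorem}[A weighted block]\label{t:sharp}
Let $a>0$, let $L_n\ge e^{an}$, and let $f(n)=L_n^{-2}$. Obtain $M_n$ from $T_n$ by replacing the first and last superdiagonal entries by $L_n$, so that $\|M_n\|=L_n$. Let $x$ take the values $0,\sqrt2,-\sqrt2$ with probabilities $\frac12,\frac14,\frac14$, and let $y$ be a uniform random sign. Then for large $n$, with probability at least $1/2$, all eigenvalues of $A_n$ have modulus at most $e^{-a/2}$. In contrast, all eigenvalues of $B_n$ have modulus $1+o(1)$.
\end{theorem}

Applied along a subsequence, this gives the ``only if'' parts of the two statements after Theorem~\ref{t:main}. Both theorems are proved in Section~\ref{S:apppf}.

\section{The log-determinant approach to universality}\label{S:logdet}

For a deterministic $n$ by $n$ matrix $Z$, let $\cD(Z)=\EE|\det(Z+\Phi_n)|^2$. This quantity is the same for all $x$.

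\begin{lemma}\label{l:moment}
We have $\cD(Z)=\int_0^\infty\det(ZZ^*+t)\,ne^{-nt}\,dt$.
\end{lemma}

\begin{proof}
Expand $\det(Z+\Phi_n)$ as a signed sum of minors of $\Phi_n$ times complementary minors of $Z$. Products of distinct sets of entries of $\Phi_n$ are orthogonal in $L^2$. Hence
\begin{equation}\label{e:minors}
\cD(Z)=\sum_{k=0}^n\frac{k!}{n^k}\sum_{|I|=|J|=n-k}|\det Z_{I,J}|^2 .
\end{equation}
By the Cauchy--Binet formula the inner sum is the coefficient of $t^k$ in $\det(ZZ^*+t)$, and $\int_0^\infty t^kne^{-nt}dt=k!/n^k$.
\end{proof}

Thus $e^{2nU_n(z)}=f^{2n}\cD((M_n-z)/f)$. By \eqref{e:minors}, this is a strictly positive sum of squared moduli of polynomials in $z$, one of which is $\det(z-M_n)$, while the others have lower degree. So $U_n$ is smooth and subharmonic, and $U_n(z)-\log|z|$ is a smooth function of $1/z$ that vanishes at infinity. By the theorems of Green and Liouville, $\nu_n$ is a probability measure and $U_n(z)=\int\log|z-w|\,d\nu_n(w)$.

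\begin{lemma}\label{l:compare}
Let $\omega_n(z)=\frac1n\sum_i f^2/(\tau_i(M_n-z)^2+f^2)$. Then $|U_n(z)-\widetilde U_n(z)|\le\sqrt{\omega_n(z)}+1/n$.
\end{lemma}

\begin{proof}
Let $a_i\in(0,1]$ be the summands and $\omega=\omega_n(z)$ their mean. Then
$$e^{2n(U_n(z)-\widetilde U_n(z))}=\int_0^\infty\prod_i(1-a_i+ta_i)\,ne^{-nt}\,dt .$$
The product is at most $\max\{1,t\}^n\le e^{nt/2}$, so the integral is at most 2. It is at least $t^{n\omega}$ by the weighted AM--GM inequality, so the integral over $t\ge\omega$ is at least $(\omega/e)^{n\omega}$. Finally, $\frac\omega2\log(e/\omega)\le\sqrt\omega$.
\end{proof}

Next is a form of the replacement principle of \cite{TVK} that needs no norm bound. From now on, $\DD=\{|z|\le\rho\}$ with $\rho\ge1$ fixed.

\begin{lemma}\label{l:potential}
Let $u(z)=\int\log|z-w|\,d(\mu-\nu)(w)$, where $\mu,\nu$ are probability measures integrating $\log^+|w|$. Let $0<\epsilon\le1$, and suppose that $\{z\in\DD:|u(z)|>2\epsilon\}$ has area at most $\epsilon$. Then $|\int g\,d(\mu-\nu)|\le C_{g,\rho}\sqrt\epsilon$ for every smooth $g$ supported in $\DD$.
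\end{lemma}

\begin{proof}
The functions $z\mapsto\log|z-w|-\log^+|w|$ are bounded in $L^2(\DD)$ uniformly in $w\in\CC$. So $\|u-a\|_{L^2(\DD)}\le C_\rho$ for some constant $a$. Since $|u|\le2$ on a subset of $\DD$ of area at least 1, we get $|a|\le C_\rho$, and then $\|u\|_{L^2(\DD)}\le C_\rho$. The Cauchy--Schwarz inequality gives $\|u\|_{L^1(\DD)}\le2\pi\rho^2\epsilon+C_\rho\sqrt\epsilon$. Now use $\int g\,d(\mu-\nu)=\frac1{2\pi}\int u\,\Delta g\,dz$.
\end{proof}

Let $m=\lceil C_0\log n\rceil$, where the constant $C_0$ is chosen in Subsection~\ref{ss:sing}, and set
$$S(X)=\sum_{l\le m}\log^+\frac1{\tau_l(X)}\in[0,\infty].$$
The rest of this section proves the following estimate, which is uniform in $Z$.

\begin{proposition}\label{p:det}
For every $\epsilon>0$ there is $n_0$ such that, for all $n\ge n_0$ and all deterministic $Z$, the matrix $X=Z+\Phi_n$ satisfies
$$-\epsilon n-S(X)\le\log|\det X|-\tfrac12\log\cD(Z)\le\epsilon n$$
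with probability at least $1-C_\epsilon n^{-2}$.
\end{proposition}

\subsection{The regularized determinant}

Fix $0<\eta\le1$ and let $F(X)=\frac12\log\det(XX^*+\eta^2)$.

\begin{lemma}\label{l:reg}
For $\epsilon>0$, all $n$ large in terms of $\epsilon,\eta,x$, and all $Z$,
$$\PP\big(F(Z+\Phi_n)<\tfrac12\log\cD(Z)-\epsilon n\big)\le C_{\epsilon,\eta}n^{-2}.$$
\end{lemma}

\begin{proof}
Let $\Psi_n$ have iid entries $y/\sqrt n$, where $y$ is a centered Gaussian vector in $\CC=\mathbb R^2$ with the same covariance as $x$. Since $s\mapsto\frac12\log(s^2+\eta^2)$ is $1/\eta$-Lipschitz, $F$ is $\sqrt n/\eta$-Lipschitz in the Hilbert--Schmidt norm. So $F(Z+\Psi_n)$ is a $1/\eta$-Lipschitz function of a standard Gaussian vector. Gaussian concentration \cite{Ledoux} gives $\log\EE e^{2F(Z+\Psi_n)}\le2\EE F(Z+\Psi_n)+2\eta^{-2}$. As $e^{2F(X)}\ge|\det X|^2$, Lemma~\ref{l:moment} yields
$$\EE F(Z+\Psi_n)\ge\tfrac12\log\cD(Z)-\eta^{-2}.$$

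We pass to $\Phi_n$ by Lindeberg replacement, as in \cite{Chatterjee} and Krishnapur's appendix to \cite{TVK}. We have $F(X)=\frac12\log|\det(H-i\eta)|$, where $H=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$. Moving one entry of $X$ along a line at unit speed moves $H$ in a Hermitian direction $E$ of rank 2 and norm 1. The $k$-th derivative of $F$ along this line has modulus at most
$$\tfrac12(k-1)!\,\big|\tr\big(((H-i\eta)^{-1}E)^k\big)\big|\le(k-1)!\,\eta^{-k}.$$
So the second order Taylor expansion of $F$ in an increment $w$ of one entry has error at most $C_\eta\min\{|w|^2,|w|^3\}$, uniformly in $X$. Replacing the $n^2$ entries one at a time, we obtain
$$|\EE F(Z+\Phi_n)-\EE F(Z+\Psi_n)|\le C_\eta n\,\EE\Big[\min\Big\{|x|^2,\frac{|x|^3}{\sqrt n}\Big\}+\frac{|y|^3}{\sqrt n}\Big]=o(n).$$

It remains to prove concentration. The number $e^{F(X)}$ is the volume spanned by the rows of the $n$ by $2n$ matrix $(X,\eta I)$, and each of these rows is at distance at least $\eta$ from the span of the others. Hence replacing row $\varphi_i$ of $\Phi_n$ by zero changes $F(Z+\Phi_n)$ by at most $\log(1+\|\varphi_i\|/\eta)$. This has fourth moment at most $C_\eta$, because $\EE\|\varphi_i\|^2=1$. The martingale obtained by exposing the rows in turn therefore has increments with bounded fourth moments. By Burkholder's inequality, $\EE|F(Z+\Phi_n)-\EE F(Z+\Phi_n)|^4\le C_\eta n^2$, and Markov's inequality finishes the proof.
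\end{proof}

\subsection{Singular values for an arbitrary shift}\label{ss:sing}

We need the distance estimate of \cite[Proposition 5.1]{TVK} in every codimension, so we include a proof. Let $x'$ be an independent copy of $x$, and fix $0<r_0<r_1$ with
\begin{equation}\label{e:spread}
p:=\PP(r_0\le|x-x'|\le r_1)>0 .
\end{equation}

\begin{lemma}\label{l:dist}
Let $\xi\in\CC^n$ have iid coordinates distributed as $x$, let $P$ be an orthogonal projection of rank at least $d$, and let $a\in\CC^n$. Then $\PP(\|P(\xi+a)\|\le c\sqrt d)\le Ce^{-cd}$.
\end{lemma}

\begin{proof}
We may assume that the rank is $d$ and that $d$ is large. Let $\zeta=\xi-\xi'$, with $\xi'$ an independent copy of $\xi$. Then $\PP(\|P(\xi+a)\|\le t)^2\le\PP(\|P\zeta\|\le2t)$, and $\zeta$ has the same law as $(\varepsilon_i\zeta_i)_i$ with independent uniform signs $\varepsilon_i$. Let $I=\{i:r_0\le|\zeta_i|\le r_1\}$. The numbers $P_{ii}\in[0,1]$ sum to $d$, so by Chernoff's bound $\sum_{i\in I}P_{ii}\ge pd/2$ with probability at least $1-e^{-pd/8}$.

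Condition on such a $\zeta$ and on the signs outside $I$. Then $h=\|\sum_i\varepsilon_i\zeta_iPe_i\|$ is a convex $r_1$-Lipschitz function of the remaining signs, and $\EE h^2\ge r_0^2pd/2$. By Talagrand's inequality \cite{Ledoux}, $h$ differs from its median by more than $t$ with probability at most $4e^{-t^2/(16r_1^2)}$. So the median is at least $(\EE h^2)^{1/2}-C\ge r_0\sqrt{pd}/2$, and $\PP(h\le r_0\sqrt{pd}/4)\le4e^{-cd}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:det}]
The upper bound fails with probability at most $e^{-2\epsilon n}$, by Markov's inequality.

For the lower bound we follow \cite{TVK}. Let $X^{(k)}$ consist of the first $n-k$ rows of $X$. By Lemma~\ref{l:dist}, with probability at least $1-Cne^{-cm}$, for every $k\ge m/2$ each row of $X^{(k)}$ is at distance at least $c\sqrt{k/n}$ from the span of its other rows. Choose $C_0$ so that this probability is at least $1-n^{-2}$. The sum of the inverse squares of these distances equals $\sum_i\tau_i(X^{(k)})^{-2}$ by \cite[Lemma A.4]{TVK}. Together with Cauchy interlacing, this gives
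$$\tau_{i+k}(X)\ge\tau_i(X^{(k)})\ge c\sqrt{ik}/n .$$
Taking $k=\lfloor l/2\rfloor$ and $i=l-k$, we find $\tau_l(X)\ge cl/n$ for all $l>m$. Since $\int_0^\infty\log(1+a^2/t^2)\,dt=\pi a$,
$$F(X)-\log|\det X|=\frac12\sum_l\log\Big(1+\frac{\eta^2}{\tau_l(X)^2}\Big)\le S(X)+m+C\eta n .$$
Choose $\eta$ with $C\eta\le\epsilon/3$, and apply Lemma~\ref{l:reg} with $\epsilon/3$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{S:main}

Write
$$Z(z)=\frac{M_n-z}{f},\qquad X(z)=Z(z)+\Phi_n=\frac{A_n-z}f,\qquad K_n=\|M_n\|+\rho+n^2 .$$
We use three propositions from Section~\ref{S:krylov}. The first is the main one, and it alone suffices under \eqref{e:HS}. The point is that $K_n$ does not involve $f$.

\begin{proposition}[Least singular value at a typical point]\label{p:typical}
There are functions $q_n\ge0$ with $\int_\CC q_n\,dz\le\pi n^{-3}$ such that the following holds for all large $n$, all $z\in\DD$, and all integers $k,d\ge1$. If $Z(z)$ has at most $k$ singular values in $[0,4n^3]$, then
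$$\PP\big(\tau_1(X(z))<K_n^{-5d}\big)\le Cke^{-cd}+q_n(z)+n^{-3}.$$
\end{proposition}

\begin{proposition}[Many moderate singular values]\label{p:many}
Let $T\ge4n^3$. If a deterministic matrix $Z$ has at least $k\ge1$ singular values in $[0,T]$, then $\PP(\tau_1(Z+\Phi_n)\le T^{-9})\le Ck^{-1/2}$.
\end{proposition}

\begin{proposition}[Few moderate singular values]\label{p:few}
Fix $\delta>0$ and integers $k,d\ge1$, and assume that $\log(1/f)=o(n)$. If $n$ is large and $M_n$ has at most $k$ singular values in $[0,e^{\delta n}]$, then $A_n$ has at most $kd$ eigenvalues in $\DD$ with probability at least $1-Cke^{-cd}-n^{-3}$.
\end{proposition}

Fix a smooth $g$ supported in $\DD$, and fix $0<\epsilon\le1$. The logarithmic potential of $\mu_{A_n}-\nu_n$ is $\frac1n\big(\log|\det X(z)|-\frac12\log\cD(Z(z))\big)$. Apply Markov's inequality to the area in Lemma~\ref{l:potential}, and then use Proposition~\ref{p:det}. This gives
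\begin{equation}\label{e:reduce}
P_n:=\PP\Big(\Big|\int g\,d(\mu_{A_n}-\nu_n)\Big|>C_{g,\rho}\sqrt\epsilon\Big)\le\frac1\epsilon\int_\DD\PP\big(S(X(z))>\epsilon n\big)\,dz+C_{\epsilon,\rho}n^{-2}.
\end{equation}
Since $\epsilon$ and $\rho$ are arbitrary, it is enough to show that $P_n\to0$, or that $\sum_nP_n<\infty$ for the almost sure statement.

Suppose first that $\log^+\|M_n\|=o(n/\log^2n)$. Use Proposition~\ref{p:typical} with $k=n$ and $d=\lceil C_1\log n\rceil$, where $C_1$ is a large constant. Outside an event of probability $2n^{-2}+q_n(z)$, we have $S(X(z))\le5md\log K_n=o(n)$. So $P_n=O(n^{-2})$, which proves the almost sure statement.

Now assume only \eqref{e:cond}. Splitting the integers $n$ according to which term attains the minimum, we may assume that $\log K_n=o(n)$ or that $\log(1/f)=o(n)$. Fix an integer $R\ge1$ and put $\delta=\epsilon/(18R)$. In the second case, call $n$ \emph{exceptional} if $M_n$ has fewer than $R$ singular values in $[0,e^{\delta n}]$. In the first case no $n$ is exceptional. We claim that for large non-exceptional $n$ and all $z\in\DD$,
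\begin{equation}\label{e:claim}
\PP\big(S(X(z))>\epsilon n\big)\le CR^{-1/2}+q_n(z).
\end{equation}

If $Z(z)$ has at least $R$ singular values in $[0,4n^3]$, then Proposition~\ref{p:many} gives $S(X(z))\le9m\log(4n^3)=o(n)$ with the required probability. Otherwise, $\tau_R(X(z))\ge1$ whenever $\|\Phi_n\|\le n^2$, and so
$$S(X(z))\le R\log^+\frac1{\tau_1(X(z))}.$$
If $\log K_n=o(n)$, Proposition~\ref{p:typical} with $k=d=R$ bounds the right side by $5R^2\log K_n=o(n)$ with the required probability. If $\log(1/f)=o(n)$ and $n$ is not exceptional, then $Z(z)$ has at least $R$ singular values not exceeding $(e^{\delta n}+\rho)/f\le e^{2\delta n}$. Proposition~\ref{p:many} with $T=e^{2\delta n}$ then bounds the right side by $18R\delta n=\epsilon n$, again with the required probability. This proves \eqref{e:claim}.

Along the exceptional $n$, both measures tend to zero on $\DD$. Indeed, by Proposition~\ref{p:few} with $k=d=R$, we have $\mu_{A_n}(\DD)\le R^2/n$ with probability at least $1-CRe^{-cR}-n^{-3}$. Also $|\tau_i(M_n-z)-\tau_i(M_n)|\le\rho$ for $z\in\DD$, so uniformly on $\DD$,
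$$\omega_n(z)=o(1),\qquad|\widetilde U_n(z)-\widetilde U_n(0)|\le\frac Rn\log\Big(1+\frac\rho f\Big)+o(1)=o(1).$$
Lemma~\ref{l:compare} now gives $\int g\,d\nu_n=\frac1{2\pi}\int(U_n-\widetilde U_n(0))\Delta g\,dz\to0$.

Combining this with \eqref{e:reduce} and \eqref{e:claim}, we get $\limsup_nP_n\le C\rho^2\epsilon^{-1}R^{-1/2}$. Let $R\to\infty$. \hfill$\square$

\section{The Krylov space approach for small singular values}\label{S:krylov}

\subsection{Resampling one row}

The next lemma holds for all $M_n$ and $f$.

\begin{lemma}\label{l:krylov}
Fix $z\in\CC$, an index $j$, and an integer $d\ge1$. With probability at least $1-Ce^{-cd}$, either $A_n-z$ is singular, or its inverse $G$ satisfies
$$\|\phi(G)e_j\|\le C\sqrt n/f$$
for some polynomial of the form $\phi(\zeta)=\zeta+p_2\zeta^2+\dots+p_d\zeta^d$.
\end{lemma}

\begin{proof}
Let $N=A_n-z$, and condition on all rows except row $j$. We may assume that these rows can be completed to an invertible matrix $N_0$, which we fix. Then $N=N_0+e_jb^T$, where $b$ is a fixed vector plus $f\xi/\sqrt n$, with $\xi$ as in Lemma~\ref{l:dist}. Define nonrandom subspaces by $W_0=\{0\}$ and
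$$W_k=N_0^{-1}(\CC e_j+W_{k-1}).$$
Since $Nv-N_0v\in\CC e_j$ for all $v$, we have $NW_k\subseteq\CC e_j+W_{k-1}$. When $N$ is invertible, equality holds by comparing dimensions. Induction then gives
$$W_k=\Span\{Ge_j,\dots,G^ke_j\}.$$

If $\dim W_d<d$, there is a relation $\sum_{k=l}^dp_kG^ke_j=0$ with $l\ge1$ and $p_l\ne0$. Multiplying by $G^{1-l}/p_l$ produces $\phi$ with $\phi(G)e_j=0$.

If $\dim W_d=d$, then the sum $\CC e_j+W_{d-1}$ is direct. For $v\in W_d$, let $\ell(v)$ and $\ell_0(v)$ be the coefficients of $e_j$ in $Nv$ and $N_0v$ with respect to this decomposition. Then $\ell_0$ is nonrandom and $\ell(v)=\ell_0(v)+b^Tv$. So the norm of the linear functional $\ell$ on $W_d$ is $fn^{-1/2}\|P(\xi+a)\|$, where $a$ is a fixed vector and $P$ projects onto the complex conjugate of $W_d$. By Lemma~\ref{l:dist}, this norm is at least $cf/\sqrt n$ with probability at least $1-Ce^{-cd}$. In that case some $v\in W_d$ has $\ell(v)=1$ and $\|v\|\le C\sqrt n/f$. If $N$ is invertible, write $v=\sum_{k=1}^dp_kG^ke_j$. Then $p_1=\ell(v)=1$, as required.
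\end{proof}

At most points $z$, the higher powers of $G$ in Lemma~\ref{l:krylov} are controlled by the first. Call $z$ \emph{regular} for an $n$ by $n$ matrix $A$ if $G=(A-z)^{-1}$ exists and
$$\|G^{k+1}e_j\|\le(2n^4)^k\|Ge_j\|\qquad\text{for all $j$ and all $k\ge1$}.$$

\begin{lemma}\label{l:regular}
For every $A$, the points that are not regular form a set of area at most $\pi n^{-3}$.
\end{lemma}

\begin{proof}
The polynomial $\det(A-z)$ and those cofactors of $A-z$ that are not identically zero have at most $n^3$ roots in total. Let $z$ be at distance at least $n^{-3}$ from all of them. Let $h$ be an entry of the resolvent that is not identically zero. By Cramer's rule, $h(z+w)/h(z)$ is a product of at most $2n$ factors $(1+w/(z-\lambda))^{\pm1}$, where each $\lambda$ is one of these roots. Its $k$-th Taylor coefficient in $w$ is bounded in modulus by that of $(1-n^3w)^{-2n}$, which is at most $(2n^4)^k$. Since $(A-z-w)^{-1}=\sum_kw^kG^{k+1}$, the required inequality holds entry by entry.
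\end{proof}

\subsection{Choosing the rows that matter}

The following is a standard use of a minor of maximal volume. For a row vector $\psi$, let $\psi_J$ be its restriction to the coordinates in $J$.

\begin{lemma}\label{l:pivot}
Let $Z$ have exactly $k$ singular values in $[0,T]$. There are a set $J$ of $k$ indices and a $k$ by $n$ matrix $Y$, with rows $Y_i$ indexed by $J$, such that $|Y_{ij}|\le1$ for all $i,j$, $Y_{ij}=\delta_{ij}$ for $i,j\in J$, $\|Y_iZ\|\le\sqrt n\,T$, and
\begin{equation}\label{e:pivot}
\|\psi-\psi_JY\|\le2n\|\psi Z\|/T\qquad\text{for all row vectors }\psi .
\end{equation}
If moreover $T\ge4n^3$ and $\|\Phi_n\|\le n^2$, then $X=Z+\Phi_n$ satisfies
\begin{equation}\label{e:pivot2}
\|\psi\|\le2n\|\psi_J\|+\|\psi X\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be the span of the left singular vectors, written as rows, with singular values at most $T$. Arrange a basis of $W$ as a $k$ by $n$ matrix, and let $J$ index a $k$ by $k$ minor of largest modulus. Change basis so that this submatrix is the identity, and call the result $Y$. Its entries have modulus at most 1 by Cramer's rule. So $\|Y\|\le n$ and $\|Y_iZ\|\le T\|Y_i\|\le\sqrt n\,T$.

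The map $\psi\mapsto\psi-\psi_JY$ vanishes on $W$ and has norm at most $2n$. The component of $\psi$ orthogonal to $W$ has norm at most $\|\psi Z\|/T$. This proves \eqref{e:pivot}. Under the extra assumptions, \eqref{e:pivot} gives $\|\psi\|\le n\|\psi_J\|+\frac12\|\psi X\|+\frac12\|\psi\|$, which is \eqref{e:pivot2}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:typical}}

Let $q_n(z)$ be the probability that $z$ is not regular for $A_n$. By Lemma~\ref{l:regular} and Fubini's theorem, $\int q_n\,dz\le\pi n^{-3}$. Fix $z\in\DD$, and take $J$ from Lemma~\ref{l:pivot} for $Z(z)$ and $T=4n^3$. Outside an event of the stated probability, $z$ is regular, $\|\Phi_n\|\le n^2$, and the conclusion of Lemma~\ref{l:krylov} holds for every $j\in J$. Then $G=(A_n-z)^{-1}$ satisfies $\|G^{-1}\|\le K_n$.

Fix $j\in J$, and let $v=\sum_{i=1}^dp_iG^ie_j$ with $p_1=1$ and $\|v\|\le C\sqrt n/f$. Put $\kappa=6n^4$, and choose $l$ maximizing $|p_l|\kappa^l$. Then $|p_i/p_l|\le\kappa^{l-i}$ for all $i$, and in particular $1/|p_l|\le\kappa^{l-1}$. Applying $G^{1-l}/p_l$ to $v$ gives
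$$Ge_j=\frac{G^{1-l}v}{p_l}-\sum_{i<l}\frac{p_i}{p_l}G^{i-l+1}e_j-\sum_{i>l}\frac{p_i}{p_l}G^{i-l+1}e_j .$$
By regularity, the last sum has norm at most $\sum_{s\ge1}3^{-s}\|Ge_j\|=\frac12\|Ge_j\|$. The other terms involve only nonpositive powers of $G$, and have total norm at most $(\kappa K_n)^d(\|v\|+1)$. Since $f\le1$ and $K_n\ge n^2$, for large $n$ we obtain
$$\|X(z)^{-1}e_j\|=f\|Ge_j\|\le2(\kappa K_n)^d(C\sqrt n+1)\le K_n^{4d}.$$
Finally, apply \eqref{e:pivot2} to $\psi=uX(z)^{-1}$ for an arbitrary unit row vector $u$. This gives
$$\|X(z)^{-1}\|\le2n^{3/2}K_n^{4d}+1\le K_n^{5d}.\eqno\square$$

\subsection{Proof of Proposition~\ref{p:many}}

We use the method of invertibility via distance of Rudelson and Vershynin \cite{RV}; see also \cite[Appendix A]{BC}. Jain, Sah, and Sawhney \cite{JSS} have a much sharper bound for real subgaussian noise when $k$ is proportional to $n$ and $T$ is bounded, but we need $k$ to be a constant and $T$ to be arbitrary.

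We may assume that $k$ is the exact number of singular values in $[0,T]$ and that $k$ is large. Let $X=Z+\Phi_n$, with rows $X_i$, and take $J,Y$ from Lemma~\ref{l:pivot}. Put $\theta=T^{-3}$ and $h=\lfloor\alpha k\rfloor$, where $0<\alpha<1/2$ is a small constant.

Consider the event that $\|\Phi_n\|\le n^2$ and that, for every $I\subseteq J$ of size $h$ and every $i\in I$, the row $X_i$ is at distance at least $c/\sqrt n$ from the span of the other rows indexed by $I\cup J^c$. That span has codimension at least $k/2$. By Lemma~\ref{l:dist}, the event fails with probability at most $n^{-3}+Ch\binom khe^{-ck/2}$, which is at most $Ck^{-1/2}$ if $\alpha$ is small enough. We claim that on this event,
\begin{equation}\label{e:deloc}
\|\psi\|=1\text{ and }\|\psi X\|\le\theta\quad\Longrightarrow\quad|\psi_i|>\theta\text{ for more than $h$ indices }i\in J .
\end{equation}
If not, choose $I\subseteq J$ of size $h$ containing all such indices. The vector $\psi'=\psi-\sum_{i\in J\setminus I}\psi_iY_i$ is supported on $I\cup J^c$ and agrees with $\psi$ on $I$. Since $\|Y_iX\|\le2\sqrt n\,T$, we have $\|\psi'X\|\le3n^{3/2}T\theta$. The distance bound gives $|\psi_i|\le Cn^2T\theta$ for $i\in I$, and hence for all $i\in J$. Then \eqref{e:pivot2} gives $1\le Cn^{7/2}T^{-2}$, which is false for large $n$. This proves \eqref{e:deloc}. The same argument applies to the transpose. So, outside another event of probability $Ck^{-1/2}$, every unit column vector $v$ with $\|Xv\|\le\theta$ has more than $h$ coordinates of modulus greater than $\theta$.

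For $i\in J$, let $v^{(i)}$ be a unit vector annihilated by all rows other than $X_i$, chosen as a measurable function of those rows. Let $E_i$ be the event that $v^{(i)}$ has more than $h$ coordinates of modulus greater than $\theta$ and that $|X_iv^{(i)}|\le\theta^2$. Suppose that neither bad event above occurs and that $\tau_1(X)\le\theta^3=T^{-9}$. Take a unit $\psi$ with $\|\psi X\|\le\theta^3$. For each $i\in J$ with $|\psi_i|>\theta$ we have
$$\|Xv^{(i)}\|=|X_iv^{(i)}|=|\psi Xv^{(i)}|/|\psi_i|\le\theta^2,$$
so $E_i$ occurs. By \eqref{e:deloc}, more than $h$ of the $k$ events $E_i$ occur. By Markov's inequality, it now suffices to prove that $\PP(E_i)\le Ch^{-1/2}$.

Write $Q(\chi)=\sup_a\PP(|\chi-a|\le\theta^2)$. The Kolmogorov--Rogozin inequality \cite{Rogozin} states that $Q(\sum_j\chi_j)\le C(\sum_j(1-Q(\chi_j)))^{-1/2}$ for independent real $\chi_j$. Condition on the rows other than $X_i$, and let $v=v^{(i)}$. If $|v_j|>\theta$, then by \eqref{e:spread} either the real or the imaginary part of $v_j(x-x')/\sqrt n$ has modulus at least $r_0\theta/\sqrt{2n}>2\theta^2$ with probability at least $p/2$. The corresponding part $\chi_j$ of $v_j(\Phi_n)_{ij}$ then has $Q(\chi_j)^2\le1-p/2$. If there are more than $h$ such indices $j$, the same choice of part works for at least $h/2$ of them. Applying the inequality to that part of $X_iv$ gives $\PP(E_i)\le Ch^{-1/2}$. \hfill$\square$

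\subsection{Proof of Proposition~\ref{p:few}}

Take $J,Y$ from Lemma~\ref{l:pivot} for $M_n$ and $T=e^{\delta n}$, so that $|J|\le k$. By Fubini's theorem there is $z_0$ with $|z_0|\le1$ such that $N=A_n-z_0$ is almost surely invertible. Let $G=N^{-1}$. With the stated probability, $\|\Phi_n\|\le n^2$ and Lemma~\ref{l:krylov} provides a polynomial $\phi_j$ for each $j\in J$. The rest of the proof is deterministic, and all $o(n)$ terms are uniform on this event.

Divide each $\phi_j$ by a coefficient of largest modulus. Then $\phi_j(0)=0$, the largest coefficient of $\phi_j$ has modulus 1, and $v_j=\phi_j(G)e_j$ has norm at most $C\sqrt n/f=e^{o(n)}$. Let $V$ be the matrix with columns $v_j$, and define
$$\Theta(\zeta)=\diag\big(\phi_j(\zeta)\big)_{j\in J}-YV .$$
We first find $s\in[\frac1{4\rho},\frac1{3\rho}]$ such that
\begin{equation}\label{e:Theta}
\|\Theta(\zeta)^{-1}\|\le e^{o(n)}\qquad\text{whenever }|\zeta|=s .
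\end{equation}
(If $J$ is empty, any $s$ will do.) We use that if $P$ is a polynomial of degree at most $l$ and $\zeta$ is at distance at least $\beta$ from its roots, then
\begin{equation}\label{e:roots}
|P(\zeta')|\le(1+|\zeta'-\zeta|/\beta)^l\,|P(\zeta)|\qquad\text{for all }\zeta'.
\end{equation}
Let $\Lambda=1+\|YV\|$ and $t=\Lambda(1+4kd)^d$, so that $t\le e^{o(n)}$. The $\phi_j$ have at most $kd$ roots in total, so some $\zeta_*$ with $|\zeta_*|=t$ is at distance at least $t/(2kd)$ from all of them. Cauchy's estimate gives $\max_{|\zeta|=t}|\phi_j(\zeta)|\ge t$, and then \eqref{e:roots} gives $|\phi_j(\zeta_*)|\ge\Lambda$. Hence $\tau_1(\Theta(\zeta_*))\ge1$ and $|\det\Theta(\zeta_*)|\ge1$. The polynomial $\det\Theta$ has degree at most $kd$, so we can choose $s$ in the given interval at distance at least $1/(25\rho kd)$ from the moduli of its roots. By \eqref{e:roots}, $|\det\Theta(\zeta)|\ge e^{-o(n)}$ for $|\zeta|=s$. On that circle the entries of $\Theta$ have modulus at most $d+\Lambda$, so Cramer's rule proves \eqref{e:Theta}.

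Suppose now that $A_n$ has more than $kd$ eigenvalues in $\DD$. Let $W$ be the sum of their left generalized eigenspaces, viewed as a space of row vectors. Since $\dim W>kd$, there is a unit vector $u\in W$ with
$$uG^ie_j=0\qquad(1\le i\le d,\ j\in J).$$
The eigenvalues of $N$ on $W$ have modulus at most $2\rho$. So for $|w|>2\rho$ the equation $\psi(N-w)=u$ has a solution $\psi\in W$ that is analytic in $w$, and $w\psi\to-u$ as $w\to\infty$. By the maximum principle we can fix $w$ with $|w|=1/s$ for which $\|\psi\|\ge s$.

Multiplying $\psi(N-w)=u$ on the right by $G^ie_j$ gives $\psi G^{i-1}e_j=w\,\psi G^ie_j$ for $1\le i\le d$ and $j\in J$. Thus $\psi v_j=\phi_j(1/w)\psi_j$, which says that
\begin{equation}\label{e:rel}
\psi_J\,\Theta(1/w)=(\psi-\psi_JY)V .
\end{equation}
On the other hand, $\psi M_n=u+(w+z_0)\psi-f\psi\Phi_n$ has norm at most $(8\rho+1+n^2)\|\psi\|$. By \eqref{e:pivot}, $\|\psi-\psi_JY\|\le e^{-\delta n+o(n)}\|\psi\|$. By \eqref{e:Theta} and \eqref{e:rel}, a bound of the same form holds for $\|\psi_J\|$. Therefore $\|\psi\|\le e^{-\delta n+o(n)}\|\psi\|$, which is impossible for large $n$. \hfill$\square$

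\section{Proofs of the applications}\label{S:apppf}

\subsection{Proof of Corollary~\ref{c:reg}}

By Theorem~\ref{t:main} and Lemma~\ref{l:compare}, it is enough to show that $\int_\DD\omega_n\,dz\to0$. Let $\lambda_i$ be the eigenvalues of $M_n$. Since $\prod_i\tau_i(M_n-z)=\prod_i|\lambda_i-z|$,
$$h_n(z):=\frac1n\sum_i\log^+\frac1{\tau_i(M_n-z)}\le\frac1n\|M_n-z\|_2^2+\frac1n\sum_i\log^+\frac1{|\lambda_i-z|}.$$
So $\int_\DD h_n\,dz$ is bounded, by \eqref{e:HS}. Separating the singular values above and below $\sqrt f$ gives $\omega_n\le f+2h_n/\log(1/f)$, and the result follows. \hfill$\square$

\subsection{Proof of Theorem~\ref{t:jordan}}

The logarithmic potential of $\sigma_{\lambda,r}$ is $\log\max\{|z-\lambda|,r\}$. Let
$$D_k(z)=\det\big((T_k-z)(T_k-z)^*+f^2\big),\qquad E_k(z)=\frac1{2k}\log D_k(z)-\log\max\{|z|,f^{1/k}\}.$$
By Corollary~\ref{c:reg}, we need $\sum_i\frac{k_i}nE_{k_i}(z-\lambda_i)\to0$ in $L^1_{\rm loc}$. It suffices to show that $\sup_k|E_k|\to0$ in $L^1_{\rm loc}$ as $f\to0$.

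The product of all singular values of $T_k-z$ is $|z|^k$. The product of the largest $k-1$ is the norm of the adjugate matrix $\pm\sum_{i<k}z^{k-1-i}T_k^i$, which is at least 1. Let $|z|\notin\{0,1\}$ and $\beta=|1-|z||$. If $|z|<1$, the adjugate has norm at most $1/\beta$, and the largest $k-1$ singular values are at least $\beta$. If $|z|>1$, all singular values are at least $\beta$. In both cases,
$$|z|^{2k}+f^2\le D_k(z)\le(1+f^2/\beta^2)^k\big(|z|^{2k}+f^2/\beta^2\big).$$
It follows that
$$0\le E_k(z)\le\frac{f^2}{2\beta^2}+\frac1{2k}\log\Big(1+\beta^{-2}\min\{1,f^2|z|^{-2k}\}\Big).$$
The last term is small for large $k$, uniformly in $f$, and tends to zero with $f$ for each fixed $k$. So $\sup_kE_k(z)\to0$. Since $E_k(z)\le\log(2+|z|)-\log|z|$, dominated convergence applies. \hfill$\square$

\subsection{Proof of Theorem~\ref{t:sharp}}

Let $D=\diag(L_n,1,\dots,1,L_n^{-1})$, so that $D^{-1}M_nD=T_n$. This conjugation multiplies the $(n,1)$ entry of a matrix by $L_n^2$, and every other entry by at most $L_n$. Hence
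$$D^{-1}A_nD=T_n+(\Phi_n)_{n1}e_ne_1^T+E,\qquad\|E\|\le\sqrt{2n}\,e^{-an},$$
and the same holds for $B_n$ and $\Psi_n$.

With probability $1/2$ we have $(\Phi_n)_{n1}=0$. For $|z|\ge e^{-a/2}$ and large $n$, we have $\|(T_n-z)^{-1}\|\,\|E\|\le ne^{an/2}\|E\|<1$. So on this event no such $z$ is an eigenvalue of $A_n$.

For $B_n$, the corner entry is $\pm n^{-1/2}$. Let $r=n^{-1/(2n)}$, and conjugate further by $\diag(1,r,\dots,r^{n-1})$. This turns $T_n\pm n^{-1/2}e_ne_1^T$ into $r$ times a unitary matrix, and increases $\|E\|$ by a factor of at most $\sqrt n$. So every eigenvalue of $B_n$ has modulus $r+O(ne^{-an})=1+o(1)$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Basak} A. Basak. Spectral properties of random perturbations of non-normal Toeplitz matrices. arXiv:2509.13274, 2025.

\bibitem{BPZ19} A. Basak, E. Paquette, and O. Zeitouni. Regularization of non-normal matrices by Gaussian noise---the banded Toeplitz and twisted Toeplitz cases. \emph{Forum Math. Sigma}, 7:e3, 2019.

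\bibitem{BPZ20} A. Basak, E. Paquette, and O. Zeitouni. Spectrum of random perturbations of Toeplitz matrices with finite symbols. \emph{Trans. Amer. Math. Soc.}, 373:4999--5023, 2020.

\bibitem{BC} C. Bordenave and D. Chafa\"{\i}. Around the circular law. \emph{Probab. Surv.}, 9:1--89, 2012.

\bibitem{Chatterjee} S. Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.}, 34:2061--2076, 2006.

\bibitem{DH} E. B. Davies and M. Hager. Perturbations of Jordan matrices. \emph{J. Approx. Theory}, 156:82--94, 2009.

\bibitem{FPZ} O. Feldheim, E. Paquette, and O. Zeitouni. Regularization of non-normal matrices by Gaussian noise. \emph{Int. Math. Res. Not.}, 2015(18):8724--8751, 2015.

\bibitem{GWZ} A. Guionnet, P. M. Wood, and O. Zeitouni. Convergence of the spectral measure of non-normal matrices. \emph{Proc. Amer. Math. Soc.}, 142:667--679, 2014.

\bibitem{HS} U. Haagerup and H. Schultz. Brown measures of unbounded operators affiliated with a finite von Neumann algebra. \emph{Math. Scand.}, 100:209--263, 2007.

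\bibitem{HanSong} Y. Han and Z. Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547, 2026.

\bibitem{Jain} V. Jain. Quantitative invertibility of random matrices: a combinatorial perspective. \emph{Discrete Anal.}, 2021.

\bibitem{JSS} V. Jain, A. Sah, and M. Sawhney. On the smoothed analysis of the smallest singular value with discrete noise. arXiv:2009.01699, 2020.

\bibitem{Ledoux} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\bibitem{OW} S. O'Rourke and P. M. Wood. Quantitative results for banded Toeplitz matrices subject to random and deterministic perturbations. arXiv:2106.04785, 2021.

\bibitem{Rogozin} B. A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.}, 6:94--97, 1961.

\bibitem{RV} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.

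\bibitem{SV} J. Sj\"ostrand and M. Vogel. Toeplitz band matrices with small random perturbations. arXiv:1901.08982, 2019.

\bibitem{Sniady} P. \'Sniady. Random regularization of Brown spectral measure. \emph{J. Funct. Anal.}, 193:291--313, 2002.

\bibitem{TV08} T. Tao and V. Vu. Random matrices: the circular law. \emph{Commun. Contemp. Math.}, 10:261--307, 2008.

\bibitem{TVK} T. Tao and V. Vu. Random matrices: universality of ESDs and the circular law. With an appendix by M. Krishnapur. \emph{Ann. Probab.}, 38:2023--2065, 2010.

\bibitem{TV15} T. Tao and V. Vu. Random matrices: universality of local spectral statistics of non-Hermitian matrices. \emph{Ann. Probab.}, 43:782--874, 2015.

\bibitem{VZ} M. Vogel and O. Zeitouni. Deterministic equivalence for noisy perturbations. arXiv:2001.09024, 2020.

\bibitem{Wood} P. M. Wood. Universality of the ESD for a fixed matrix plus small random noise: a stability approach. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52:1877--1896, 2016. arXiv:1403.4593.

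\end{thebibliography}

\end{document}
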